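\documentclass[11pt]{article}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\Box$\medskip}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\del}{\delta}
\newcommand{\PIVOT}{\mbox{\bf pivot}}
\newcommand{\HIT}{\mbox{\bf hit-routes}}
\newcommand{\MAIN}{\mbox{\bf shortest-routes}}

\begin{document}

\title{All Pairs Shortest Paths using Smallest Witnesses\\ and Successor Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Zwick showed that the {\em All Pairs Shortest Paths\/} (APSP) problem, for
directed graphs with integer weights of absolute value at most $M=n^t$,
where $t\le 3-\omega$, can be solved deterministically in $\Ot(n^{2+\mu})$
time, where $\omega(1,\mu,1)=1+2\mu-t$. We give a short proof of this
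theorem. It covers negative weights and zero weight cycles, and it yields
simple shortest paths as well as distances.

\medskip\noindent
Our algorithm keeps only the two matrices of the Floyd-Warshall algorithm,
distances and successors, and changes them by a single operation, which
pivots on many vertices at once. We show that if ties are broken by
{\em smallest\/} witnesses, then the successors always form trees, and that
a set that hits the long paths of these trees is a good set to pivot on
next. The only result used without proof is fast multiplication of integer
matrices.
\end{abstract}

\section{Introduction}

In the {\em All Pairs Shortest Paths\/} (APSP) problem we are given a
weighted directed graph on~$n$ vertices, and we want the distance, and a
shortest path, from every vertex to every other. The Floyd-Warshall
algorithm \cite{Flo62} finds them in $O(n^3)$ time. Alon, Galil and
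Margalit \cite{AGM97} obtained a polynomially faster algorithm for small
integer weights by using fast matrix multiplication.

Let $\omega(1,r,1)$ be the exponent of $n\times n^r$ by $n^r\times n$ matrix
multiplication, and let $\omega=\omega(1,1,1)$. The main theorem of Zwick
\cite{Zwi02} deals with weights in $\{-M,\ldots,M\}$, where $M=n^t$ and
$t\le 3-\omega$. It states that all distances, and a compact representation
of shortest paths, can be found deterministically in $\Ot(n^{2+\mu})$
time,\footnote{The notation $\Ot$ hides factors that are polylogarithmic
in~$n$. Statements of \cite{Zwi02} are numbered as in the arXiv version.}
where $\omega(1,\mu,1)=1+2\mu-t$. For $t=0$, the bounds of Coppersmith
\cite{Cop97} gave $\mu<0.575$. This was later lowered to $0.5275$
\cite{ADV25}, and a recent preprint of Uzna\'nski \cite{Uzn26} obtains
$\mu=1/2$. Alman and Vassilevska Williams \cite{AV26} have now beaten
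$n^{2+\mu}$ by a small polynomial factor, for polylogarithmic weights, using
a new algorithm for distance products. Our aim here is a simpler proof of
Zwick's bound, not a better bound.

Zwick's idea is to square the distance matrix repeatedly, using in each
product only a {\em bridging set\/} of intermediate vertices. As the paths
get longer the entries grow, but the bridging sets shrink. If random sets
are allowed and only distances are wanted, the proof is already short. The
full theorem \cite[Theorem~7.3]{Zwi02} requires three further components.
\begin{enumerate}
\item {\em Witnesses\/} for the products are needed. They are found by the
sampling method of Seidel \cite{Sei95}, derandomized by the results of Alon
and Naor \cite{AN96}.
\item Bridging sets are found by hitting the paths computed so far. These
paths may have too many edges, and the distances to their inner vertices
may still be unknown. This is repaired by a recursive procedure that updates
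distances while it traces paths, by a lemma that moves a bridge towards the
start of a path, and by a second product in each iteration.
\item Zero weight cycles invalidate that lemma and make the traced paths
non-simple. They are handled by a separate algorithm, run after each
iteration, that turns time-stamped witnesses into successors.
\end{enumerate}
Other deterministic constructions were given by Yuster and Zwick
\cite[Section~8]{YZ05}, Karczmarz and Sankowski \cite{KS21}, Abboud et al.\
\cite[Section~4.3]{AFJ25}, and Alman and Vassilevska Williams
\cite[Section~5.1]{AV26}, who follow \cite{YZ05}. They work with distances
to and from small sets of vertices, and are aimed at distance oracles,
parallel algorithms, graphs with few distinct weights, and reductions,
respectively.

We give a proof that needs none of the three components, and we know of no
earlier such proof. It rests on two observations. The first is that the
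time bound leaves room to find the {\em smallest\/} witness of every entry
by direct search in a block of $n^\mu$ candidates. The second is that, with
smallest witnesses, the Floyd-Warshall rule for updating successors remains
valid when we pivot on many vertices at once. The successors then form trees
at all times, even if there are zero weight cycles, and every vertex on a
correct tree path already knows its own distance to the root. Nothing is
left to repair.

The second observation depends on the products being exact, whereas the
products of \cite{Zwi02} ignore large entries. If nothing is ignored, the
entries may double in each iteration. We keep up with them by letting the
number of edges on the paths that we handle grow by a factor of about
$2-1/\log n$. Over $O(\log n)$ iterations we fall behind by only a constant
factor.

The remaining ingredients are known. Bridging sets, their greedy
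construction, and the suggestion to hit the first vertices of successor
paths (made there for zero weight cycles) come from \cite{Zwi02}. King
\cite{Kin99} also hits the paths of shortest path trees greedily. The search
by blocks is the method of Czumaj, Kowaluk and Lingas \cite{CKL07} for
extremal witnesses of Boolean products. Chan, Vassilevska Williams and Xu
\cite{CVX21} singled out $n\times n^\mu$ by $n^\mu\times n$ as the product
that governs Zwick's algorithm. Finishing by repeated squaring on a small
set of vertices goes back to Ullman and Yannakakis \cite{UY91}.

Section~\ref{S-prod} shows how to compute distance products with smallest
witnesses. Section~\ref{S-succ} describes the pivot operation, and
Section~\ref{S-bridge} the choice of pivots. The algorithm is assembled and
analyzed in Section~\ref{S-main}. Section~\ref{S-concl} contains some final
remarks.

\section{Distance products and smallest witnesses}
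\label{S-prod}

We work on a RAM with $O(\log n)$-bit words, and we fix a {\em block size\/}
$1\le b\le n$, to be chosen at the end. Let $T=T(n,b)\ge n^2$ be such that
an $n\times b$ matrix and a $b\times n$ matrix of $N$-bit integers, where
$N\le n^{O(1)}$, can be multiplied in $\Ot(NT)$ time. Fast rectangular
matrix multiplication, with integers multiplied as in \cite{SS71}, gives
$T(n,\lceil n^r\rceil)=\Ot(n^{\omega(1,r,1)})$.\footnote{This is the
convention of \cite{Zwi02}. If $\omega(1,r,1)$ is read as an infimum, an
arbitrarily small constant should be added to the exponents, both there and
here. Theorem~\ref{T-main} is not affected.}

\begin{definition}[Distance products, witnesses]
If $X$ is $n\times m$ and $Y$ is $m\times n$, then $C=X\star Y$ is given by
$c_{ij}=\min_k\,(x_{ik}+y_{kj})$. An index~$k$ that attains a finite minimum
is a {\em witness\/} for~$c_{ij}$.
\end{definition}

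The next lemma combines the encoding of Yuval \cite{Yuv76} and of
\cite{AGM97} with the blocks of \cite{CKL07}.

\begin{lemma}\label{L-prod}
Let the entries of $X$ and $Y$ lie in $\{-L,\ldots,L\}\cup\{+\infty\}$,
where $1\le L\le n^{O(1)}$. Then $X\star Y$, and the smallest witness for
each of its finite entries, can be found in $O(n^2b)$ time if $m\le b$, and
in $\Ot(n^2b+(m/b)LT)$ time otherwise.
\end{lemma}

\begin{proof}
If $m\le b$, try all indices. Otherwise, cut $\{1,\ldots,m\}$ into
$\lceil m/b\rceil$ intervals of length at most~$b$. Let $z$ be the power of
two with $b<z\le 2b$. Replace each finite entry~$x$ by $z^{L-x}$, and each
$+\infty$ by~$0$. For each interval~$K$, one product of matrices of
$O(L\log n)$-bit integers gives, for all $i,j$, the number
$$\sum_{k\in K} z^{2L-(x_{ik}+y_{kj})}\;,$$
in which terms involving $+\infty$ are absent. This is a sum of fewer
than~$z$ powers of~$z$. Unless it is empty, its leading digit in base~$z$
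is therefore in position $2L-\min_{k\in K}(x_{ik}+y_{kj})$. We thus know the
minimum over each interval after $\Ot((m/b)LT)$ time. For each $i,j$, scan
the first interval that attains the overall minimum. The scans take
$O(n^2b)$ time.
\end{proof}

\section{Maintaining successor trees}
\label{S-succ}

The input is a directed graph without loops on $V=\{1,\ldots,n\}$, where
$n\ge2$, with integer weights of absolute value at most~$M$, where
$1\le M\le n^{O(1)}$. Until the end of Section~\ref{S-main} we assume that
there are no negative cycles. Zero weight cycles are allowed. The matrix~$D$
holds the edge weights, with $d_{ii}=0$, and with $d_{ij}=+\infty$ for
missing edges. We write $d(p)$ for the weight of a walk~$p$, and $\del(i,j)$
for the distance from $i$ to~$j$.

The algorithm keeps a matrix~$F$ of tentative distances and a matrix~$S$ of
tentative successors.

\begin{definition}[Routing tables]\label{D-table}
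For $j\in V$, the {\em $j$-arcs\/} of $(F,S)$ are the pairs $i\to s_{ij}$
with $i\ne j$ and $f_{ij}<+\infty$. We call $(F,S)$ a {\em routing table\/}
if for every $j\in V$:
\begin{itemize}
\item[(i)] $f_{jj}=0$, and each finite $f_{ij}$ is the weight of a walk
from $i$ to~$j$.
\item[(ii)] Each $j$-arc $i\to u$ is an edge of the graph, and
$d_{iu}+f_{uj}\le f_{ij}$.
\item[(iii)] The $j$-arcs contain no cycle.
\end{itemize}
\end{definition}

Setting $F=D$ and $s_{ij}=j$ clearly gives a routing table. In any routing
table we have $f_{ij}\ge\del(i,j)$. If $f_{ij}<+\infty$, then by (ii)
and~(iii) the $j$-arcs lead from $i$ to~$j$ along a simple path, which we
call the {\em route\/} from $i$ to~$j$. If $q$ is an initial portion of this
route, ending at~$k$, then adding up (ii) along~$q$ gives
\begin{equation}\label{E-route}
d(q)+f_{kj}\;\le\; f_{ij}\;.
\end{equation}
In particular, if $f_{ij}=\del(i,j)$, then the route is a simple shortest
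path.

The table is changed only by the operation \PIVOT\ of Figure~\ref{F-pivot}.
There, $F[*,B]$ and $F[B,*]$ consist of the columns and of the rows of~$F$
indexed by a set $B\subseteq V$, and witnesses are vertices of~$B$. If $B$
is empty, nothing changes. If $B$ is a single vertex, this is one step of
the Floyd-Warshall algorithm.

\begin{figure}[t]
\begin{center}
\framebox{\hspace{0.4cm}\parbox{4.4in}{\vspace{4pt}
{\tt algorithm} \PIVOT$(F,S,B)$\\[5pt]
$C\gets F[*,B]\star F[B,*]$\\
$W\gets$ the matrix of smallest witnesses for $C$\\[3pt]
{\tt for every} $i,j$ with $c_{ij}<f_{ij}$ {\tt do simultaneously}\\
\null\qquad $f_{ij}\gets c_{ij}$ ; $s_{ij}\gets s_{i,w_{ij}}$
\vspace{4pt}}\hspace{0.4cm}}
\end{center}
\caption{\label{F-pivot}Pivoting on a set of vertices. All right hand sides
refer to the old table.}
\end{figure}

\begin{lemma}\label{L-pivot}
For every $B\subseteq V$, \PIVOT\ turns a routing table into a routing
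table.
\end{lemma}

\begin{proof}
Let $(F',S')$ be the new table. Condition~(i) is preserved, as the new
entries are weights of concatenations of walks, and no closed walk has
negative weight.

Fix~$j$. List the vertices of $B\cup\{j\}$, with $j$ first and the others in
increasing order. For $i\in V$, let $k(i)$ be the first vertex~$k$ on the
list that minimizes $f_{ik}+f_{kj}$. As $f_{jj}=0$, the choice $k=j$ amounts
to leaving the entry unchanged. In all cases, therefore,
$$f'_{ij}=f_{i,k(i)}+f_{k(i),j}\qquad\mbox{and}\qquad s'_{ij}=s_{i,k(i)}\;.$$
Let $i\to u$ be a new $j$-arc and let $k=k(i)$. We have $k\ne i$, since $i$
could only tie with~$j$, which precedes it. Hence $i\to u$ is an old
$k$-arc, and
\begin{equation}\label{E-arc}
d_{iu}+f'_{uj}\;\le\; d_{iu}+f_{uk}+f_{kj}\;\le\; f_{ik}+f_{kj}\;=\;f'_{ij}\;.
\end{equation}
This proves~(ii).

Suppose that some new $j$-arcs form a cycle, and add up (\ref{E-arc}) around
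it. The entries of~$F'$ cancel and the weight of the cycle is nonnegative,
so (\ref{E-arc}) holds with equality on each of its arcs $i\to u$. Equality
in the first step says that $k(i)$ is a minimizer for~$u$ too, so $k(u)$
does not come after $k(i)$ on the list. Going around the cycle, we see that
$k(i)$ is the same vertex~$k$ for all its vertices~$i$. The cycle then
consists of old $k$-arcs, contradicting~(iii) for the old table.
\end{proof}

\section{Bridging sets from routes}
\label{S-bridge}

Given a routing table and an integer $g\ge0$, procedure $\HIT(F,S,g)$ goes
over all routes that have at least~$g$ edges, and records for each of them
the set of its first $g+1$ vertices. It returns a set~$B$ that meets all
these sets, chosen by the greedy rule \cite{Lov75,Chv79}: as long as some
set is not met, add to~$B$ a vertex that lies in the largest number of such
sets.

\begin{lemma}\label{L-hit}
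Procedure \HIT\ takes $O(n^2(g+1))$ time and returns a set of size
$O((n\log n)/(g+1))$. If $g\ge n$, this set is empty.
\end{lemma}

\begin{proof}
Routes are simple. So there are no sets if $g\ge n$, and otherwise there are
at most $n^2$ sets, each with exactly $g+1$ elements. By averaging, each
chosen vertex meets at least a $(g+1)/n$ fraction of the remaining sets.
After $r\ge1$ choices fewer than $n^2e^{-r(g+1)/n}$ sets remain, which gives
the size bound. For the time bound, keep for each vertex a list of the sets
containing it and a count of those not yet met. Each set is removed once, at
a cost of $O(g+1)$, and each of the at most~$n$ choices scans $n$ counts.
\end{proof}

\begin{definition}[Exactness]
If $\del(i,j)<+\infty$, let $\eta(i,j)<n$ be the least number of edges on a
walk of weight $\del(i,j)$ from $i$ to~$j$. Otherwise, let
$\eta(i,j)=+\infty$. A routing table is {\em $h$-exact\/} if
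$f_{ij}=\del(i,j)$ whenever $\eta(i,j)\le h$.
\end{definition}

The following lemma is all that we need to know about bridging sets.

\begin{lemma}\label{L-bridge}
Let $(F,S)$ be $h$-exact, where $0\le g<h$ are integers, and let
$B=\HIT(F,S,g)$. If $h<\eta(i,j)<+\infty$, then there is a vertex $k\in B$
with
$$\del(i,k)+f_{kj}=\del(i,j)\qquad\mbox{and}\qquad
\eta(i,k)\le\eta(i,j)-(h-g)\;.$$
\end{lemma}

\begin{proof}
Take a shortest path from $i$ to~$j$ with $\eta(i,j)$ edges. Let $u$ be the
vertex that lies $h$ edges before its end, and let $p$ be its portion from
$i$ to~$u$. Then $\eta(u,j)=h$, so $f_{uj}=\del(u,j)$. The route from $u$
to~$j$ is thus a shortest path, and has at least $h>g$ edges. Hence it has
an initial portion~$q$, with at most~$g$ edges, that ends at some $k\in B$.
By~(\ref{E-route}),
$$\del(i,j)\;\le\;\del(i,k)+f_{kj}\;\le\; d(p)+d(q)+f_{kj}\;\le\;
d(p)+f_{uj}\;=\;\del(i,j)\;.$$
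Equality holds throughout. This gives the first claim, and shows that $p$
followed by~$q$ is a shortest walk from $i$ to~$k$. It has at most
$\eta(i,j)-h+g$ edges.
\end{proof}

\section{A deterministic algorithm for finding shortest paths}
\label{S-main}

Algorithm \MAIN, shown in Figure~\ref{F-main}, alternates between choosing a
set and pivoting on it. Once the set fits into a single block, the algorithm
keeps it and pivots on it a logarithmic number of times.

\begin{figure}[t]
\begin{center}
\framebox{\hspace{0.4cm}\parbox{4.4in}{\vspace{4pt}
{\tt algorithm} \MAIN$(D,b)$\\[5pt]
$F\gets D$ ; $s_{ij}\gets j$ for every $i,j$\\
$h\gets 1$ ; $\lambda\gets 1+\lceil\log_2 n\rceil$\\[3pt]
{\tt loop}\\
\null\qquad $g\gets\lfloor h/\lambda\rfloor$\\
\null\qquad $B\gets\HIT(F,S,g)$\\
\null\qquad {\tt if} $|B|\le b$ {\tt then exit loop}\\
\null\qquad $\PIVOT(F,S,B)$ ; $h\gets 2h-g$\\
{\tt end}\\[3pt]
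{\tt repeat} $\lambda$ {\tt times} $\PIVOT(F,S,B)$\\[3pt]
{\tt return} $(F,S)$
\vspace{4pt}}\hspace{0.4cm}}
\end{center}
\caption{\label{F-main}Finding all distances and shortest path trees.}
\end{figure}

By Lemma~\ref{L-pivot}, $(F,S)$ is a routing table throughout. Its entries
never increase, so an entry that has reached $\del(i,j)$ stays there. As
$\lambda\ge2$, we always have $g<h$, and each pass through the loop
multiplies~$h$ by at least $2-1/\lambda\ge3/2$. Once $g\ge n$ the set~$B$ is
empty. The loop therefore ends after $O(\log n)$ iterations.

\begin{lemma}\label{L-correct}
When \MAIN\ returns, $f_{ij}=\del(i,j)$ for every $i,j\in V$.
\end{lemma}

\begin{proof}
We first show that the table is $h$-exact at the start of each iteration.
This is clear for $h=1$. Suppose that the table is $h$-exact and that
$h<\eta(i,j)\le 2h-g$. The vertex $k\in B$ given by Lemma~\ref{L-bridge} has
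$\eta(i,k)\le h$, so $f_{ik}+f_{kj}=\del(i,k)+f_{kj}=\del(i,j)$. Pivoting
on~$B$ thus makes the table $(2h-g)$-exact.

Now consider the moment at which the loop is left. Call a sum
$$f_{i,k_1}+f_{k_1,k_2}+\cdots+f_{k_{r-1},j}\;,\qquad
k_1,\ldots,k_{r-1}\in B\;,$$
a {\em chain\/} of~$r$ terms from $i$ to~$j$. Each finite $\del(i,j)$ is the
value of a chain of at most $\eta(i,j)+1\le n$ terms, by induction on
$\eta(i,j)$. Indeed, if $\eta(i,j)\le h$, the single term $f_{ij}$ will do.
Otherwise, the vertex~$k$ of Lemma~\ref{L-bridge} has $\eta(i,k)<\eta(i,j)$,
and we append $f_{kj}$ to a chain for $\del(i,k)$.

After a pivot on~$B$ we can merge the terms of a chain in consecutive pairs,
and obtain a chain of $\lceil r/2\rceil$ terms whose value is no larger.
After $\lambda$ pivots one term is left, so $f_{ij}\le\del(i,j)$. The
opposite inequality holds in every routing table.
\end{proof}

\begin{theorem}\label{T-main}
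Given a directed graph with weights in $\{-M,\ldots,M\}$ and no negative
cycles, \MAIN\ finds all distances, and a matrix of successors that traces a
simple shortest path from each vertex to each vertex reachable from it, in
constant time per edge. The algorithm is deterministic and runs in time
$$\Ot\Bigl(n^2b+\frac{Mn}{b}\,T(n,b)\Bigr)\;.$$
\end{theorem}

\begin{proof}
The distances are correct by Lemma~\ref{L-correct}, so the routes are simple
shortest paths. It remains to bound the cost of each of the $O(\log n)$
calls to \HIT\ and to \PIVOT.

Consider the iteration that follows $\ell$ pivots. The finite entries of~$F$
have absolute value at most $2^\ell M$. As $\ell=O(\lambda)$, we have
$h\ge 2^\ell(1-\frac{1}{2\lambda})^\ell=\Omega(2^\ell)$, so these entries
are $O(hM)$. As $g+1>h/\lambda$, Lemma~\ref{L-hit} gives $|B|=\Ot(n/h)$. By
Lemma~\ref{L-prod}, a pivot inside the loop therefore costs
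$$\Ot\Bigl(n^2b+\frac{|B|}{b}\,hM\,T\Bigr)\;=\;
\Ot\Bigl(n^2b+\frac{Mn}{b}\,T\Bigr)\;.$$
A pivot after the loop has $|B|\le b$ and entries of $O(\log n)$ bits, and
costs $O(n^2b)$.

Finally, $h$ is increased, by a factor of at most~$2$, only when
$b<|B|=\Ot(n/h)$. Thus $h=\Ot(n/b)$ throughout, and a call to \HIT\ costs
$O(n^2h)=\Ot(n^3/b)$. This is within the bound, as $T\ge n^2$.
\end{proof}

Zwick's theorem follows by a choice of the block size.

\begin{corol}\label{C-main}
Let $M=n^t$, where $0\le t\le 3-\omega$, and let $0\le\mu\le1$ satisfy
$\omega(1,\mu,1)=1+2\mu-t$. Then all distances, and a matrix of successors,
can be found deterministically in $\Ot(n^{2+\mu})$ time.
\end{corol}

\begin{proof}
Take $b=\lceil n^\mu\rceil$. The two terms in Theorem~\ref{T-main} have
exponents $2+\mu$ and $t+1-\mu+\omega(1,\mu,1)=2+\mu$.
\end{proof}

The bound of \cite{Zwi02} that uses only square matrix multiplication
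follows in the same way. Taking $T=\Ot((n/b)^2b^\omega)$ and
$b=\lceil(Mn)^{1/(4-\omega)}\rceil$ gives
$\Ot(M^{1/(4-\omega)}n^{2+1/(4-\omega)})$ time.

Negative cycles can be detected within the same time bound. Run the
algorithm, and stop it if it exceeds the bound. If it returns in time, let
$\pi(v)=\min_i f_{iv}$, and check that $\pi$ is finite and that
$\pi(v)\le\pi(u)+d_{uv}$ for every edge. A graph without negative cycles
passes this test. A graph with a negative cycle fails it, as we see by
adding up the inequalities around the cycle.

To find the pairs at distance $-\infty$, apply this test to each strongly
connected component. A component with $n'$ vertices, with block size
$\min\{b,n'\}$, costs an $n'/n$ share of the time bound. Let $Z$ be the
union of the components that fail, and let $R$ be the distance matrix of the
graph with all weights set to~$0$. Then $\del(i,j)=-\infty$ exactly when the
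$(i,j)$ entry of $R[*,Z]\star R[Z,*]$ is finite. The other distances are
found by running the algorithm on the graph without the edges that
touch~$Z$.

\section{Concluding remarks}
\label{S-concl}

The second result of \cite{Zwi02}, on approximate distances, has a short and
independent proof, and we have not touched it. As in \cite{Zwi02}, the
shortest paths that we find need not have the least possible number of
edges.

Lemmas~\ref{L-pivot}, \ref{L-bridge} and~\ref{L-correct} do not use the fact
that the weights are small integers, nor the way in which products are
computed. They do use smallest witnesses, and our search for these costs
$n^2b$ per product. For this reason, the faster distance products of
\cite{AV26} do not immediately speed up our algorithm. Can their improved
bound be reached by an algorithm that is equally simple?

\end{document}
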